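\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\te}{\tilde e}
\newcommand{\tv}{\tilde v}
\newcommand{\tg}{\tilde g}
\allowdisplaybreaks

\begin{document}

\title{Exact Repair with Many Helpers: Cascade Codes Are Optimal Among All Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tradeoff between storage capacity and repair bandwidth of $(n,k,d)$ exact-repair regenerating codes is studied without any linearity assumption. The entire tradeoff is determined for every $k$ when $d\geq 5k-13$, and for every $d$ when $k\leq5$. It is achieved by cascade codes, which proves a conjecture of Elyasi and Mohajer for these parameters. For all parameters, the two segments nearest the minimum-storage point and the segment nearest the minimum-bandwidth point are also determined.
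\end{abstract}

\begin{IEEEkeywords}
Distributed storage, regenerating codes, exact repair, cascade codes, information inequalities
\end{IEEEkeywords}

\section{Introduction}
A distributed storage system has to deliver its data and to replace its failed nodes. In the $(n,k,d)$ exact-repair problem, where $k\leq d<n$, a uniformly distributed file of $B$ bits is encoded into $n$ nodes holding $\alpha$ bits each, subject to two conditions: (i) \textbf{Reconstruction}: any $k$ nodes determine the file, and (ii) \textbf{Exact repair}: the content of any node can be restored from any $d$ other nodes, called helpers, each of which sends $\beta$ bits. The encoding and repair functions are arbitrary. A pair $(\bar\alpha,\bar\beta)$ is \emph{achievable} if it lies in the closure of the pairs $(\alpha/B,\beta/B)$ of such codes. The achievable pairs have been sought since the model of Dimakis et al.\ \cite{Dimakis} appeared. They are also needed in multilevel diversity coding with regeneration. There, separate coding is optimal at the minimum-storage (MSR) point \cite{TL} and at the minimum-bandwidth (MBR) point \cite{SLT}, but it cannot even be evaluated in between without the single-file tradeoffs.

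The best known construction is the family of cascade codes of Elyasi and Mohajer \cite[Theorem~1]{EM}; see also \cite{DLW}. Put $r:=d-k$. For every $n>d$ and every \emph{mode} $m=1,\ldots,k$, there is a code whose parameters, counted in field symbols, are
\begin{equation}\label{eq:cascade}
\alpha_m=[z^m]\frac{(1+z)^k}{1-rz},\qquad
\beta_m=[z^{m-1}]\frac{(1+z)^{k-1}}{1-rz},\qquad
B_m=k\alpha_m-\binom{k}{m+1}.
\end{equation}
Modes $1$ and $k$ give the MBR and MSR points. It was conjectured in \cite{EM} that these codes, together with space sharing, are optimal.

Shah et al.\ \cite{SRKR} showed that exact repair cannot meet the cut-set bound of \cite{Dimakis} at interior points, except possibly near the MSR point. Tian \cite{Tian433} solved the $(4,3,3)$ problem and found a nonvanishing gap. The case $k=3$ was settled by the outer bound of \cite{Sasi} and the codes of \cite{SSK,EM}. Outer bounds for general parameters appear in \cite{Sasi,MT,Duursma}. For $k=d$, the converse for linear codes was found in \cite{PK,EMT,Duursma}, and Tian \cite{Tian26} recently extended it to all codes by means of conditional copies \cite{ZY}. That result is the closest to ours. To our knowledge, the literature contains no family of parameters with $k<d$ and unbounded $k$ for which the tradeoff of general codes is known.

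In this paper we prove the conjecture whenever $d\geq5k-13$ or $k\leq5$. The basic step combines the ordered repair bound of Duursma \cite{Duursma} with conditional copies, as in \cite{Tian26}. We apply this step to only $k$ nodes, and pass what one of them has revealed to each of the other $d-k+1$ nodes. This is in the spirit of subspace-intersection arguments for MSR codes \cite{TWB}. The node whose information is passed on can be chosen in many ways, so the iteration produces a tree of auxiliary variables. As in the peeling argument of \cite{SLT}, the resulting inequalities telescope. The main difficulty is to find nonnegative weights on the tree for which they do so without loss.

\emph{Notation}. We write $[i:j]:=\{i,\ldots,j\}$, $x^+:=\max(x,0)$, and $R:=r+1=d-k+1$. The symbol $[z^m]$ extracts a coefficient of a power series. For $x\geq0$, $\binom{x}{\ell}=0$ unless $0\leq\ell\leq x$.

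\section{Main Results}
Let $(\bar\alpha_m,\bar\beta_m):=(\alpha_m/B_m,\beta_m/B_m)$. From \eqref{eq:cascade},
\begin{equation}\label{eq:defects}
k\alpha_m-B_m=\binom{k}{m+1},\qquad \alpha_m-R\beta_m=\binom{k-1}{m}.
\end{equation}
By log-concavity of the binomial coefficients, $\alpha_m/\binom{k}{m+1}=\sum_{p\geq0} r^p\binom{k}{m-p}/\binom{k}{m+1}$ increases strictly with $m\in[1:k-1]$. Hence $\bar\alpha_1>\cdots>\bar\alpha_k=1/k$. Let $L_m$ be the affine function whose graph passes through $(\bar\alpha_m,\bar\beta_m)$ and $(\bar\alpha_{m+1},\bar\beta_{m+1})$.

\begin{thm}\label{thm}
Let $m\in[1:k-2]$. Every achievable pair of the $(n,k,d)$ exact-repair problem satisfies
\begin{equation}\label{eq:main}
\bar\beta\geq L_m(\bar\alpha)
\end{equation}
in each of the following cases:
\[
\text{(A) } d-k+1\geq4(k-m-1);\qquad \text{(B) } m=1 \text{ or } m=k-2;\qquad \text{(C) } (k,m)=(5,2).
\]
\end{thm}

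The cut-set bound $B\leq\sum_{i=0}^{k-1}\min(\alpha,(d-i)\beta)$ of \cite{Dimakis} gives $\bar\alpha\geq\bar\alpha_k$, $\bar\beta\geq\bar\beta_1$, and $(k-1)\bar\alpha+R\bar\beta\geq1$. By \eqref{eq:defects}, the last of these is \eqref{eq:main} for $m=k-1$. If $d\geq5k-13$, then (A) holds for all $m\geq2$. We thus obtain the following characterization.

\begin{coro}\label{cor:full}
If $d\geq5k-13$ or $k\leq5$, then for every $n>d$ the set of achievable pairs is
\[
\operatorname{conv}\{(\bar\alpha_m,\bar\beta_m):m\in[1:k]\}+\mathbb{R}_{\geq0}^2 .
\]
\end{coro}

By \eqref{eq:defects}, the point of mode $k-2$ lies strictly above the graph of $L_{k-1}$. Hence $L_{k-2}>L_{k-1}$ to the right of $\bar\alpha_{k-1}$, and case (B) settles the region that was left open in \cite{SRKR}.

\begin{coro}
For all $n>d\geq k\geq3$, a pair on the cut-set line $(k-1)\bar\alpha+R\bar\beta=1$ is achievable if and only if $1/k\leq\bar\alpha\leq\bar\alpha_{k-1}$.
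\end{coro}

As an example, the $(7,5,6)$ region is given by the cut-set constraints $5\bar\alpha\geq1$, $20\bar\beta\geq1$ and $4\bar\alpha+2\bar\beta\geq1$, together with
\[
15\bar\alpha+50\bar\beta\geq7,\qquad145\bar\alpha+180\bar\beta\geq46,\qquad181\bar\alpha+129\bar\beta\geq49 .
\]
We do not prove the conjecture in full. For $k\geq6$ and $k<d<5k-13$, the segments with $2\leq m\leq k-3$ that violate (A) remain open for general codes.

\subsection{Proof of Theorem~\ref{thm} via a Tree of Conditional Copies}
Any $d+1$ nodes of a code form a code by themselves, so we take $n=d+1$. Until the last step of the proof, $\alpha$ denotes the average entropy of a node and $\beta$ the average entropy of a repair message. Put
\[
\delta:=k\alpha-B,\qquad\varepsilon:=\alpha-R\beta .
\]
An \emph{ordering} $\sigma$ places the nodes in positions $1,\ldots,n$. Given $\sigma$, we write $W_j$ for the content of the node in position $j$, and $S_{j,i}$ for its message to the node in position $i$.

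\emph{The tree.} Fix $m$. For a sequence $\pi=(a_1,\ldots,a_p)$ of positive integers, let
\[
|\pi|:=a_1+\cdots+a_p,\qquad t(\pi):=m-p,\qquad c(\pi):=k-|\pi| .
\]
We write $t$ and $c$ when $\pi$ is clear. Let $\cP$ be the set of sequences, including the empty one, with $t\geq0$ and $c\geq t+2$. The second condition says that $\sum_i(a_i-1)\leq k-m-2$. Deleting the last entry of $\pi\neq\emptyset$ gives its \emph{parent} $\pi'$, and deleting the first entry gives its \emph{suffix} $\pi^-$. Both belong to $\cP$. The \emph{leaves} are the sequences with $t=0$. Every other $\pi$ has exactly one child $\nu$ with $c(\nu)=x$ for each $x\in[t+1:c-1]$, and no further children. A sum over $\nu$ always runs over the children of $\pi$.

\emph{The experiments.} For each $\pi\in\cP$ and each ordering $\sigma$, the experiment $(\pi,\sigma)$ adjoins finite random variables $Z_1,\ldots,Z_n$ to the code. They are conditionally independent given the file, and $Z_j$ is obtained by passing $W_j$ through a channel. For $j\leq k$, the \emph{output} in position $j$ is
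\[
Y_j:=(W_1,\ldots,W_{j-1},Z_j,\ldots,Z_n),
\]
with its components labeled by nodes rather than by positions. The conditional law of $Y_j$ given $W_j$ is the \emph{output channel} of that node.

For $\pi=\emptyset$, all $Z_j$ are constant. If $\pi$ has last entry $a$, let $\sigma'$ be obtained from $\sigma$ by rotating the first $k$ positions, so that the nodes in positions $a+1,\ldots,k$ move to positions $1,\ldots,k-a$. Then:
\begin{itemize}
\item For $j\leq a$, $Z_j$ is constant.
\item For $a<j\leq k$, the node in position $j$ generates $Z_j$ with its own output channel in $(\pi',\sigma')$.
\item For $j>k$, the node in position $j$ generates $Z_j$ with its own output channel in $(\pi',\sigma'_j)$, where $\sigma'_j$ is $\sigma'$ with positions $k-a+1$ and $j$ exchanged.
\end{itemize}
The \emph{window} of $\pi$ consists of the positions $k-c+1,\ldots,k$, to which we give the \emph{ranks} $0,\ldots,c-1$. Thus a node of rank $x$ uses an output channel of rank $x$ of the parent, and each of the last $R$ nodes uses an output channel of rank $c$ of the parent. We record these multiplicities by
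\[
\chi(x,c):=1\ \ (x<c),\qquad\chi(c,c):=R,\qquad\chi(x,c):=0\ \ (x>c).
\]
Terms with $\chi=0$ are omitted from all sums.

\emph{The inequalities.} Let position $j$ have rank $x$, and let $i<j$ be in the window. Averaging over all orderings, define
\[
e(\pi,x):=\E_\sigma I(W_j;Y_j),\qquad v(\pi,x):=\E_\sigma I(S_{j,i};Y_j)\quad(x\geq1).
\]
Lemma~\ref{lem:structure} below shows that $v(\pi,x)$ does not depend on $i$. Let
\begin{equation}\label{eq:g}
g(\pi,i):=e(\pi,i)+\sum_{i<x<c}v(\pi,x)-\sum_{i<x\leq c}\chi(x,c)v(\pi',x)-\varepsilon,\qquad i\in[0:c-1],
\end{equation}
where the second sum is absent for $\pi=\emptyset$. A tilde denotes the increment over the suffix:
\[
\te(\pi,x):=e(\pi,x)-e(\pi^-,x+a_1),\qquad\te(\emptyset,x):=e(\emptyset,x).
\]
We define $\tv$ and $\tg$ in the same way, with the convention $\tv(\pi,0):=0$. By \eqref{eq:g},
\begin{equation}\label{eq:tg}
\tg(\pi,i)=\te(\pi,i)+\sum_{i<x<c}\tv(\pi,x)-
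\begin{cases}\varepsilon,&\pi=\emptyset,\\ \sum_{i<x\leq c}\chi(x,c)\tv(\pi',x),&\pi\neq\emptyset.\end{cases}
\end{equation}
Finally, let
\begin{equation}\label{eq:Delta}
\Delta(\pi):=-\sum_{0\leq x<c}\te(\pi,x)+
\begin{cases}\delta,&\pi=\emptyset,\\ \sum_{0\leq x\leq c}\chi(x,c)\te(\pi',x),&\pi\neq\emptyset.\end{cases}
\end{equation}
With $\pi^{(s)}:=(a_{s+1},\ldots,a_p)$ and $A_s:=a_1+\cdots+a_s$, the increments add up to
\begin{equation}\label{eq:total}
v(\pi,x)=\sum_{s=0}^p\tv(\pi^{(s)},x+A_s),\qquad x\in[1:c-1].
\end{equation}

\begin{prop}[Information inequalities]\label{prop:info}
Every code satisfies $g\geq0$, $\Delta\geq0$, $0\leq\tv\leq\te$, and $v\leq\beta$ throughout $\cP$.
\end{prop}

The next proposition is a statement about numbers, not about a code. It will identify the inequality that we derive.

\begin{prop}[Equality at the cascade parameters]\label{prop:eq}
Let $\mu\in\{m,m+1\}$, $\delta=\binom{k}{\mu+1}$, and $\varepsilon=\binom{k-1}{\mu}$. There are numbers $\te(\pi,x)$ and $\tv(\pi,x)$ such that the right-hand sides of \eqref{eq:tg} and \eqref{eq:Delta} vanish, $x\tv(\pi,x)=t\te(\pi,x)$ for $x\leq t$, and the right-hand side of \eqref{eq:total} equals $\beta_\mu$ at every leaf.
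\end{prop}

\emph{The weights.} Given real numbers $\omega(\pi)$, $\pi\in\cP$, let
\[
\Phi(\pi,x):=\sum_{\eta}(x-|\eta|)\,\omega(\eta\pi),\qquad x\in[0:c-1].
\]
Here $\eta$ runs over the sequences of $t$ positive integers with $|\eta|<x$, so the concatenation $\eta\pi$ is a leaf. Put $U(\pi,x):=0$ at the leaves, and define recursively
\begin{align}
\bar U(\pi,x)&:=\binom{x}{t+1}^{-1}\sum_{y=t}^{x-1}\binom yt U(\pi,y),&&x\in[t+1:c],\label{eq:Ubar}\\
U(\pi,x)&:=\frac tx\,\Phi(\pi,x)+\sum_\nu\chi(x,c(\nu))\,\bar U(\nu,x),&&x\in[t:c-1],\ t\geq1.\label{eq:U}
\end{align}
These quantities depend only on the leaf weights, and $\bar U$ is an average of values of $U$. Since $\Phi(\pi,t)=0$, induction on $t$ gives $\bar U(\pi,t+1)=U(\pi,t)=0$. For $t\geq1$ and $x\in[t+1:c-1]$, let
\[
f(\pi,x):=\frac{\bar U(\pi,x)}{t+1}-\frac{U(\pi,x)}{t},\qquad\Lambda(\pi,x):=\omega(\pi)-tf(\pi,x).
\]
If $t=0$ or $x\leq t$, let $\Lambda(\pi,x):=\omega(\pi)$. We call the weights \emph{admissible} if they are nonnegative, $\omega(\emptyset)>0$, and
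\begin{align}
\sum_\nu\chi(x,c(\nu))\,\omega(\nu)&=\omega(\pi)+f(\pi,x),&&t\geq1,\ x\in[t+1:c-1],\label{eq:balance}\\
\Lambda(\pi,i)&\geq\sum_{a\leq i:\ (a)\pi\in\cP}\Lambda((a)\pi,i-a),&&i\in[0:c-1].\label{eq:dom}
\end{align}
At a leaf, \eqref{eq:dom} only says that $\omega(\pi)\geq0$.

\begin{prop}[Existence of weights]\label{prop:weights}
Admissible weights exist in each of the cases (A), (B), and (C).
\end{prop}

\begin{IEEEproof}[Proof of Theorem~\ref{thm}]
Take admissible weights and form
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{\pi\in\cP}\Big[\sum_{i=0}^{c-1}\Lambda(\pi,i)\,\tg(\pi,i)+(t+1)\,\omega(\pi)\,\Delta(\pi)\Big].
\end{equation}
When $\tg$ is written in terms of $g$, every $g(\pi,i)$ receives a nonnegative coefficient by \eqref{eq:dom}. Hence $\Sigma\geq0$ by Proposition~\ref{prop:info}.

We now expand $\Sigma$ using \eqref{eq:tg} and \eqref{eq:Delta}. Let $G(\pi,x):=\sum_{0\leq i<x}\Lambda(\pi,i)$. The coefficients of $\te(\pi,x)$ and $\tv(\pi,x)$ are, respectively,
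\begin{equation}\label{eq:coef}
\Lambda(\pi,x)-(t+1)\omega(\pi)+t\sum_\nu\chi(x,c(\nu))\omega(\nu)
\quad\text{and}\quad
G(\pi,x)-\sum_\nu\chi(x,c(\nu))G(\nu,x).
\end{equation}
By \eqref{eq:Ubar}, $(x+1)\bar U(\pi,x+1)=(x-t)\bar U(\pi,x)+(t+1)U(\pi,x)$. Induction on $x$, starting from $G(\pi,t+1)=(t+1)\omega(\pi)$, therefore gives
\begin{equation}\label{eq:G}
G(\pi,x)=x\Big[\omega(\pi)+\frac{\bar U(\pi,x)}{t+1}\Big],\qquad x\in[t+1:c].
\end{equation}

For $x\geq t+1$, the coefficients \eqref{eq:coef} are $0$ and $\Phi(\pi,x)$. This is immediate at a leaf. For $t\geq1$, the first claim is \eqref{eq:balance}, and the second follows from
\begin{align*}
\sum_\nu\chi(x,c(\nu))G(\nu,x)
&\stackrel{(a)}{=}x\sum_\nu\chi(x,c(\nu))\Big[\omega(\nu)+\frac{\bar U(\nu,x)}{t}\Big]\\
&\stackrel{(b)}{=}x\Big[\omega(\pi)+f(\pi,x)+\frac{U(\pi,x)}{t}\Big]-\Phi(\pi,x)
\stackrel{(c)}{=}G(\pi,x)-\Phi(\pi,x),
\end{align*}
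where $(a)$ and $(c)$ use \eqref{eq:G}, and $(b)$ uses \eqref{eq:balance} and \eqref{eq:U}.

For $x\leq t$, the coefficients \eqref{eq:coef} are $-t\zeta(\pi)$ and $x\zeta(\pi)$, where $\zeta(\pi):=\omega(\pi)-\sum_\nu\omega(\nu)$. We have $\zeta(\pi)\geq0$. For $t\geq1$ this follows from \eqref{eq:balance} at $x=t+1$, since $f(\pi,t+1)\leq0$.

By \eqref{eq:total} and the definition of $\Phi$, the terms $\Phi(\pi,x)\tv(\pi,x)$ add up to $\sum_{\pi\text{ leaf}}\omega(\pi)\sum_{x\geq1}x\,v(\pi,x)$. With $\theta:=(m+1)\omega(\emptyset)$ and $\Gamma:=G(\emptyset,k)$, we have obtained the identity
\begin{equation}\label{eq:identity}
\Sigma=\theta\delta-\Gamma\varepsilon+\sum_{\pi\text{ leaf}}\omega(\pi)\sum_{x=1}^{c-1}x\,v(\pi,x)
-\sum_{\pi\in\cP}\zeta(\pi)\sum_{x=0}^{t}\big[t\te(\pi,x)-x\tv(\pi,x)\big].
\end{equation}
Let $\Pi:=\sum_{\pi\text{ leaf}}\omega(\pi)\binom{c(\pi)}{2}$. Proposition~\ref{prop:info} now gives $0\leq\theta\delta-\Gamma\varepsilon+\Pi\beta$, that is,
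\begin{equation}\label{eq:final}
\theta B\leq(k\theta-\Gamma)\alpha+(R\Gamma+\Pi)\beta .
\end{equation}
The coefficient of $\beta$ is positive by \eqref{eq:G}. The coefficient of $\alpha$ is $\sum_{x=0}^{k-1}[\theta-\Lambda(\emptyset,x)]$. Each of its terms equals $m\omega(\emptyset)$ or $m\sum_\nu\chi(x,c(\nu))\omega(\nu)$, so it is nonnegative. Thus \eqref{eq:final} remains true when the average entropies are replaced by the storage capacity and the repair bandwidth.

The identity \eqref{eq:identity} was derived from \eqref{eq:tg}--\eqref{eq:total} alone, so it also holds for the numbers of Proposition~\ref{prop:eq}. Together with \eqref{eq:defects}, it shows that \eqref{eq:final} is an equality at $(\alpha_\mu,\beta_\mu,B_\mu)$ for $\mu=m$ and $\mu=m+1$. After division by $B$, \eqref{eq:final} is therefore \eqref{eq:main}.
\end{IEEEproof}

\section{Proof of the Propositions}
\subsection{Proof of Proposition~\ref{prop:info}}
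We first record two properties of the experiments.

\begin{lemma}[Symmetry and nesting]\label{lem:structure}
(i) The output channel of the node of rank $x$ in $(\pi,\sigma)$ does not change when the nodes of ranks $0,\ldots,x-1$ are permuted.

(ii) For $\pi\neq\emptyset$, there is a function $Z_j^-$ of each $Z_j$ such that $Z_1^-,\ldots,Z_n^-$ realize the experiment $(\pi^-,\sigma)$. In particular, its output $Y_j^-$ is a function of $Y_j$.
\end{lemma}

\begin{IEEEproof}
Both parts follow by induction on the length of $\pi$.

For (i), let $j$ be the position of rank $x$. The output channel is determined by the \emph{set} of nodes before position $j$ and by the channels that generate $Z_j,\ldots,Z_n$. These channels are trivial if $\pi=\emptyset$. Otherwise they are output channels of $\pi'$ of rank at least $x$. The permuted nodes have ranks $0,\ldots,x-1$ in each of the parent experiments involved, so the induction hypothesis applies.

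For (ii), take constants if $\pi$ has length one. Otherwise $\pi$ and $\pi^-$ have the same last entry, so they use the same orderings $\sigma'$ and $\sigma'_j$. Moreover $(\pi^-)'=(\pi')^-$. Apply to each nonconstant $Z_j$ the function that turns the relevant output of $\pi'$ into that of $(\pi')^-$.
\end{IEEEproof}

Part (i) shows that $v$ is well defined. A position of rank $x$ for $\pi$ has rank $x+a_1$ for $\pi^-$. Part (ii) therefore gives
\[
\te(\pi,x)=\E_\sigma I(W_j;Y_j|Y_j^-),\qquad\tv(\pi,x)=\E_\sigma I(S_{j,i};Y_j|Y_j^-)\quad(x\geq1),
\]
where $Y_j^-$ is constant if $\pi=\emptyset$. Since $S_{j,i}$ is a function of $W_j$, we have $0\leq\tv\leq\te$. The bound $v\leq\beta$ is clear.

Two facts are used in the next lemmas. First, given $W_{[1:j-1]}$, the variables $Z_l$ with $l<j$ are independent of the file and of $Z_{[j:n]}$. They can thus be added to or removed from any conditioning on $Y_j$. Second, if $\sigma$ is uniform, then so are $\sigma'$ and $\sigma'_j$. The two lemmas adapt the ordered repair bound and the copy estimate of \cite{Duursma,Tian26}.

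\begin{lemma}[Repair]
$g\geq0$.
\end{lemma}

\begin{IEEEproof}
Let $i$ be a position in the window. The content $W_i$ is a function of $W_{[1:i-1]}$ and the messages $S_{j,i}$ with $j>i$. Hence
\begin{align*}
H(W_i|Y_i)&\stackrel{(a)}{=}\sum_{j=i+1}^nI(W_i;S_{j,i}|Y_i,S_{i+1,i},\ldots,S_{j-1,i})\\
&\stackrel{(b)}{\leq}\sum_{j=i+1}^k\big[H(S_{j,i}|Z_j)-H(S_{j,i}|Y_j)\big]+\sum_{j=k+1}^nH(S_{j,i}|Z_j).
\end{align*}
Here $(a)$ is the chain rule. For $(b)$, note that $Y_i$ contains $Z_j$, and that $(W_i,Y_i,S_{i+1,i},\ldots,S_{j-1,i})$ is a function of $(W_{[1:j-1]},Z_{[i:n]})$.

Now average over $\sigma$, and let $y$ be the rank of position $i$. The left-hand side becomes $\alpha-e(\pi,y)$. A window position $j$ of rank $x$ contributes $v(\pi,x)-v(\pi',x)$. Each of the last $R$ positions contributes $\beta-v(\pi',c)$. The terms in $\pi'$ are absent if $\pi=\emptyset$. The resulting inequality is $g(\pi,y)\geq0$.
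\end{IEEEproof}

\begin{lemma}[Cost of the copies]
$\Delta\geq0$.
\end{lemma}

\begin{IEEEproof}
Any $k$ nodes determine the file, so $\sum_{j=1}^kI(W_j;W_{[1:j-1]})=\sum_{j=1}^kH(W_j)-B$. Hence $\Delta(\emptyset)=0$. For $\pi\neq\emptyset$, let $Z:=Z_{[k-c+1:n]}$ and $Z^-:=Z^-_{[k-c+1:n]}$. Then
\begin{align*}
\sum_{j=k-c+1}^k\big[I(W_j;Y_j)-I(W_j;Y_j^-)\big]
&=\sum_{j=k-c+1}^kI(W_j;Z|W_{[1:j-1]},Z^-)
\stackrel{(a)}{\leq}I(W_{[1:n]};Z|Z^-)\\
&\stackrel{(b)}{\leq}\sum_{l=k-c+1}^n\big[I(W_l;Z_l)-I(W_l;Z_l^-)\big].
\end{align*}
Step $(a)$ follows from the chain rule. Step $(b)$ uses $H(Z|Z^-)\leq\sum_lH(Z_l|Z_l^-)$ and, by conditional independence, $H(Z|Z^-,W_{[1:n]})=\sum_lH(Z_l|Z_l^-,W_l)$. Averaging over $\sigma$ gives $\Delta(\pi)\geq0$.
\end{IEEEproof}

Proposition~\ref{prop:info} follows.

\subsection{Proof of Proposition~\ref{prop:eq}}
For $x\in[0:c-1]$, define
\[
N(\emptyset,x):=1,\qquad N(\pi,x):=\sum_{x<y\leq c}\chi(y,c)N(\pi',y).
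\]
For $\pi$ of length $p$, put $\ell:=\mu-p\in\{t,t+1\}$ and
\[
\te(\pi,x):=N(\pi,x)\binom x\ell,\qquad\tv(\pi,x):=N(\pi,x)\binom{x-1}{\ell-1}\quad(x\geq1),\qquad\tv(\pi,0):=0 .
\]
The right-hand sides of \eqref{eq:tg} and \eqref{eq:Delta} vanish because
\[
\binom i\ell+\sum_{i<x<y}\binom{x-1}{\ell-1}=\binom{y-1}{\ell}\quad(i<y),\qquad\sum_{0\leq x<y}\binom x\ell=\binom{y}{\ell+1}.
\]
Indeed, for $\pi=\emptyset$ take $y=k$; otherwise multiply by $\chi(y,c)N(\pi',y)$ and sum over $y$. Next, $x\tv(\pi,x)-t\te(\pi,x)=(\ell-t)N(\pi,x)\binom x\ell$, which is zero for $x\leq t$.

It remains to evaluate \eqref{eq:total}. Let
\[
Q(\pi,x):=\sum_{s=0}^pN(\pi^{(s)},x+A_s)\,z^{p-s}(1+z)^{x+A_s},\qquad F:=\frac{(1+z)^k}{1-rz}.
\]
We claim that $Q(\pi,x)\equiv F\pmod{z^{p+1}}$ for all $x\in[0:c-1]$. This is clear for $p=0$. For $p\geq1$, the recursion for $N$, applied to each $\pi^{(s)}$ with $s<p$, gives
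\begin{align*}
(1+z)Q(\pi,c-1)&=(1+z)^k+RzQ(\pi',c),\\
(1+z)Q(\pi,x)&=Q(\pi,x+1)+zQ(\pi',x+1),\qquad x<c-1 .
\end{align*}
Since $(1+z)^k+RzF=(1+z)F$, the claim follows by induction on $p$ and downward induction on $x$. At a leaf we have $p=m\geq\mu-1$, so the right-hand side of \eqref{eq:total} is
\[
[z^{\mu-1}]\frac{Q(\pi,x)}{1+z}=[z^{\mu-1}]\frac{F}{1+z}=\beta_\mu .
\]
This proves Proposition~\ref{prop:eq}.

\subsection{Proof of Proposition~\ref{prop:weights}, Case (A)}
Let $D:=k-m-1$ and $\rho:=1-1/R$. The value $D=1$ belongs to case (B), so we assume that $D\geq2$ and $R\geq4D$. We compare $\omega$ with the geometric weights
\[
w(a_1,\ldots,a_p):=\prod_{i=1}^p\frac{\rho^{a_i-1}}{R}.
\]
Mark each positive integer independently with probability $1/R$, and let $\xi_s$ be the $s$th marked integer. Then $w(\eta)$ is the probability that the gaps $\xi_1,\xi_2-\xi_1,\ldots$ begin with $\eta$.

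\begin{lemma}\label{lem:h}
Let $h_0:=0$ and, for $x\geq t\geq1$,
\[
h_t(x):=\frac tx\,\E(x-\xi_t)^++\binom xt^{-1}\sum_{y=t-1}^{x-1}\binom{y}{t-1}h_{t-1}(y).
\]
Then $h_t(x)\leq\frac{3}{8(t+1)}$ for $x\in[t:t+D]$.
\end{lemma}

\begin{IEEEproof}
Let $T=\{T_1<\cdots<T_t\}$ be a uniform $t$-subset of $[1:x]$, independent of the marks. By induction on $t$,
\[
h_t(x)=\E\,\#\{(i,s):1\leq i\leq s\leq t,\ \xi_s<T_i\}.
\]
The pairs with $s=t$ give the first term of the recursion, and conditioning on $T_t=y+1$ gives the second.

Let $K$ be the number of marked elements of $[1:x]\setminus T$, and let $X_i$ of them lie below $T_i$. Let $V_i$ be the number of unmarked elements among $T_1,\ldots,T_{i-1}$. There are $X_i+i-1-V_i$ marks below $T_i$. So for each $i$ the number of pairs $(i,s)$ is at most $(X_i-V_i)^+$. This is zero if $K=0$, and otherwise at most $(X_i/K)(K-V_i)^+$.

By symmetry, $\E[X_i|K]=Ki/(t+1)$. Moreover, $V_i$ is binomial with parameters $(i-1,\rho)$ and independent of $(K,X_i)$. Therefore
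\[
(t+1)h_t(x)\leq\E\sum_{b\geq0}(K-b)^+\sum_{i>b}i\binom{i-1}{b}\rho^b(1-\rho)^{i-1-b}
=\E\sum_{b\geq0}(K-b)^+\frac{b+1}{\rho^2}=\rho^{-2}\,\E\binom{K+2}{3}.
\]
Now $\binom{K+2}3=K+2\binom K2+\binom K3$, and $K$ is binomial with at most $D$ trials and success probability $1/R$. Since $D/R\leq1/4$,
\[
(t+1)h_t(x)\leq\rho^{-2}\Big[\frac DR+\frac{D(D-1)}{R^2}+\frac{D^3}{6R^3}\Big]\leq\frac{121/96-1/R}{4(1-1/R)^2}.
\]
The last expression increases with $1/R$. At $R=8$ it equals $109/294<3/8$.
\end{IEEEproof}

Write $\omega=wu$. We define a map on the box of leaf values $u\in[0,8/5]$. Given these values, compute $\Phi$, $U$, and $f$. Then set $\omega(\emptyset):=1$ and solve the triangular equations \eqref{eq:balance} from the root downward. This produces weights on all of $\cP$, and in particular new leaf values. The map is affine, and a fixed point satisfies \eqref{eq:balance}. We show that the box is mapped into itself.

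We have $0\leq\Phi(\pi,x)\leq\frac85w(\pi)\E(x-\xi_t)^+$. Also $\sum_\nu\chi(x,c(\nu))w(\nu)\leq w(\pi)$, because $\sum_{b=1}^{a-1}\rho^{b-1}/R+\rho^{a-1}=1$. Since $c-1\leq t+D$, induction in \eqref{eq:U} and Lemma~\ref{lem:h} give
\begin{equation}\label{eq:Ubound}
0\leq U(\pi,x)\leq\frac85\,w(\pi)h_t(x)\leq\frac{3\,w(\pi)}{5(t+1)} .
\end{equation}
The outer two bounds also hold for the average $\bar U$. Consequently,
\[
f_a:=\frac{f(\pi,c-a)}{w(\pi)}\in\Big[-\frac{3}{5t(t+1)},\ \frac{3}{5(t+1)^2}\Big].
\]
This interval has length at most $9/20$, and at most $1/6$ if $t\geq2$.

Let $u_a$ be the new value at the child of $\pi$ with last entry $a$. At $x=c-a$, \eqref{eq:balance} reads
\[
\sum_{b=1}^{a-1}\frac{\rho^{b-1}}{R}u_b+\rho^{a-1}u_a=u(\pi)+f_a .
\]
Thus $u_1=u(\pi)+f_1$ and $\rho^a(u_{a+1}-u_a)=f_{a+1}-f_a$, which gives
\begin{equation}\label{eq:step}
u_a=u(\pi)+f_a+\sum_{b=1}^{a-1}\frac{\rho^{-b}}{R}(f_a-f_b).
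\end{equation}
The coefficients in the last sum add up to $\rho^{1-a}-1$. Along any sequence in $\cP$,
\[
\sum_i(\rho^{1-a_i}-1)\leq\rho^{-\sum_i(a_i-1)}-1\leq(1-D/R)^{-1}-1\leq\frac13 .
\]
We add \eqref{eq:step} along the path from the root, using $\sum_{t\geq1}\frac1{t(t+1)}=1$ and $\sum_{t\geq1}\frac1{(t+1)^2}<0.65$. At a leaf we obtain
\[
0.25=1-\tfrac35-\tfrac3{20}\leq u\leq1+\tfrac35(0.65)+\tfrac3{20}=1.54 .
\]
At any other vertex only steps with $t\geq2$ have been taken, so
\[
0.64<1-\tfrac35\cdot\tfrac12-\tfrac1{18}\leq u\leq1+\tfrac35(0.4)+\tfrac1{18}<1.3 .
\]
The box is thus mapped into itself. Brouwer's theorem provides a fixed point, and its weights are positive.

It remains to check \eqref{eq:dom}. For $t\geq1$, \eqref{eq:Ubound} gives
\[
0.49\leq0.64-\frac{3t}{5(t+1)^2}\leq\frac{\Lambda(\pi,x)}{w(\pi)}\leq1.3+\frac{3}{5(t+1)}\leq1.6 .
\]
The bound $\Lambda\leq1.6w$ also holds at the leaves. If $(a)\pi\in\cP$, then $a\leq D$ and $w((a)\pi)\leq w(\pi)/R$. So the right-hand side of \eqref{eq:dom} is at most $1.6(D/R)w(\pi)\leq0.4w(\pi)$, and the weights are admissible.

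\subsection{Proof of Proposition~\ref{prop:weights}, Cases (B) and (C)}
\emph{The case $m=k-2$.} For each $t$, the set $\cP$ contains one sequence $\pi_t$. It consists of ones and has $c=t+2$. Give the leaf the weight $\omega_0:=1$, and put $U_t:=U(\pi_t,t+1)\geq0$. The weights $\omega_t:=R\omega_{t-1}+U_t/t$ then satisfy \eqref{eq:balance}. For $i\leq t$, \eqref{eq:dom} follows from $\omega_t\geq\omega_{t-1}$. By \eqref{eq:U} we have $U_t\geq\frac{t}{t+1}U_{t-1}$, so
\[
\Lambda(\pi_t,t+1)=R\omega_{t-1}+\frac{t+1}{t}U_t\geq\omega_{t-1}+U_{t-1}=\Lambda(\pi_{t-1},t).
\]
This is \eqref{eq:dom} for $i=t+1$.

\emph{The case $m=1$.} The leaves are the sequences $(a)$ with $a\in[1:k-2]$. Call their weights $\omega_a$. Then $U(\emptyset,x)=\sum_a\omega_a(x-a)^+/x$ and $\bar U(\emptyset,x)=\sum_a\omega_a\binom{(x-a)^+}{2}/\binom x2$. It follows that
\[
f(\emptyset,x)=\frac12\sum_a\omega_a\,(q_a(x)-1),\qquad q_a(x):=\min\Big\{1,\frac{a(a-1)}{x(x-1)}\Big\}.
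\]
Put $\omega(\emptyset):=1+\frac12\sum_a\omega_a$. Then \eqref{eq:balance} becomes
\[
\sum_{b<a}\omega_b+R\omega_a=\gamma_a,\qquad\gamma_a:=1+\frac12\sum_b\omega_b\,q_b(k-a).
\]
On the simplex $\{\omega_a\geq0,\ \sum_a\omega_a\leq2\}$, the numbers $\gamma_a$ lie in $[1,2]$ and are nondecreasing in $a$. The solution $\omega^*$ of $\sum_{b<a}\omega^*_b+R\omega^*_a=\gamma_a$ satisfies
\[
R\omega_1^*=\gamma_1,\qquad R\omega^*_{a+1}=r\omega^*_a+\gamma_{a+1}-\gamma_a,\qquad\sum_a\omega_a^*\leq\gamma_{k-2}.
\]
So $\omega^*$ lies in the simplex as well, and Brouwer's theorem gives a fixed point. Since $f\leq0$, we have $\Lambda(\emptyset,i)\geq\omega(\emptyset)\geq\sum_a\omega_a$, which implies \eqref{eq:dom}.

\emph{The case $(k,m)=(5,2)$.} Give the leaves $(1,1)$, $(1,2)$, and $(2,1)$ the weights $1$, $y$, and $z$, where
\[
z:=\frac{3r(4R^2+1)}{12R^3-5R^2+4R-1},\qquad y:=\frac{r+z/3}{R}.
\]
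Then $r/R\leq z\leq\min(r,1)$, and hence $0\leq y\leq4z/3$. From \eqref{eq:U},
\begin{gather*}
U((1),2)=\tfrac12,\qquad U((1),3)=\tfrac{2+z}{3},\qquad U((2),2)=\tfrac y2,\\
U_3:=U(\emptyset,3)=1+\tfrac{Ry}{3},\qquad U_4:=U(\emptyset,4)=1+\tfrac{y+z}{2}+\tfrac{R(3+z)}{6}.
\end{gather*}
Give $(1)$, $(2)$, and $\emptyset$ the weights
\[
\omega_1:=R+\tfrac12+\tfrac z3,\qquad\omega_2:=Rz+\tfrac y2,\qquad\omega(\emptyset):=\omega_1+R\omega_2+\tfrac12U_3 .
\]
These choices satisfy \eqref{eq:balance} for $(\pi,x)=((1),3)$, $((2),2)$, and $(\emptyset,3)$. For $((1),2)$, the equation is the definition of $y$. For $(\emptyset,4)$, it reads $R\omega_1=\omega(\emptyset)+U_3/4-U_4/2$. This reduces to $(12R^2-5R+4)z=12rR+3y$, which holds by the choice of $z$.

The values of $\Lambda$, listed by rank, are
\begin{align*}
(1):&\quad\omega_1,\quad\omega_1,\quad\omega_1+\tfrac12,\quad\omega_1+\tfrac12+\tfrac z3;\\
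(2):&\quad\omega_2,\quad\omega_2,\quad\omega_2+\tfrac y2;\\
\emptyset:&\quad\omega(\emptyset),\quad\omega(\emptyset),\quad\omega(\emptyset),\quad\omega(\emptyset)+U_3,\quad\omega_1+R\omega_2+U_4 .
\end{align*}
Condition \eqref{eq:dom} holds at $(1)$ because $\omega_1\geq1+z$, and at $(2)$ because $\omega_2\geq y$. It holds at $\emptyset$ because $\omega(\emptyset)\geq\omega_1+\omega_2$, $U_3\geq1$, and $U_4\geq1+(y+z)/2$. All three cases of Proposition~\ref{prop:weights} are now established.

\end{document}
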